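\documentclass[11pt,a4paper,reqno]{amsproc}

\usepackage{amsfonts,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{\mathcal{R}}
\DeclareMathOperator{\Log}{Log}
\def\I{\mathrm{i}}
\def\C{{\mathbb C}}

\title[The exponential transform as a resultant]
{The exponential transform as a resultant: a residue proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gustafsson and Tkachev showed that the exponential transform of a quadrature domain is a resultant of two meromorphic functions on the Schottky double. We prove this, in its general form for bordered Riemann surfaces, by one application of Stokes' theorem and one of the residue theorem. No currents, cuts or reciprocity laws are used. A variant of the computation gives the formula for multi-sheeted domains.
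\end{abstract}

\maketitle

\section{Introduction}

\emph{Quadrature domains} are the bounded plane domains $\Omega$ over which all integrable analytic functions $h$ are integrated exactly by one finite rule,
\begin{equation*}
\int_\Omega h\,dxdy=\sum_{k,j}c_{kj}h^{(j)}(z_k)\qquad (z_k\in\Omega).
\end{equation*}
By the work of P.~Davis \cite{Davis} and of D.~Aharonov and H.~S.~Shapiro \cite{AS}, such a rule exists precisely when the boundary values of $\bar\zeta$ continue to a meromorphic function $S(\zeta)$ in $\Omega$, the Schwarz function. B.~Gustafsson \cite{G83} interpreted $\zeta$ and $S(\zeta)$ as a pair $f$, $f^*$ of meromorphic functions on the Schottky double of $\Omega$.

Another description came from operator theory. M.~Putinar \cite{P96} found that for a quadrature domain the \emph{exponential transform}
\begin{equation}\label{E}
E_\Omega(z,w)=\exp\Bigl[\frac1{2\pi\I}\int_\Omega\frac{d\zeta}{\zeta-z}\wedge\frac{d\bar\zeta}{\bar\zeta-\bar w}\Bigr]
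\end{equation}
is rational near infinity. B.~Gustafsson and V.~Tkachev \cite{GT09} joined the two descriptions. They introduced the resultant $\Res$ of two meromorphic functions and proved that
\begin{equation}\label{main}
E_\Omega(z,w)=\Res(f-z,f^*-\bar w)\qquad(|z|,|w|\gg1).
\end{equation}
This is Theorem~7 of \cite{GT09}, a special case of their Theorem~6 on bordered Riemann surfaces.

The proof in \cite{GT09}, repeated in the survey \cite{G12}, first represents the resultant by an integral over the whole closed surface. For this the surface is cut along a homology basis and along chains joining zeros to poles. A discontinuous logarithm is differentiated as a current, and the resulting integral is then moved to one half of the double. The generalization to multi-sheeted domains in \cite{GT11} rests on the same representation.

B.~Gustafsson and M.~Putinar \cite{GP} take a different route. They recognize $E_\Omega$ as one half of the solution of a Riemann--Hilbert problem with jump $S-\bar w$. For a quadrature domain this solution continues meromorphically to the sphere, and so is rational. The resultant is not discussed there.

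In the present paper we prove both theorems of \cite{GT09} without an integral representation on the closed surface and without analytic continuation. The point is that \eqref{main} is a single instance of a \emph{linear} identity,
\begin{equation*}
\frac1{2\pi\I}\int_\Omega\frac{df}{f-z}\wedge d\bar h=\sum_p\ord_p(f-z)\,h^*(p),
\end{equation*}
where $h$ is any function holomorphic on the closed front side of the double and $h^*$ is its reflection. The choice $h=\Log(1-f/w)$ gives \eqref{main}. The only logarithm that occurs is the power series of $\Log(1-t)$ for $|t|<1$, so the topology of the surface plays no role.

The linear identity takes one line to prove. Its pattern is that of the classical derivation of a quadrature rule from the Schwarz function \cite{Davis}. Its first step, the passage to a boundary integral, occurs also in \cite{GT09} and \cite{GP}. The simplification is that this boundary integral is evaluated at once, by residues on the back side of the double.

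Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:proof} the complete proof. Section~\ref{sec:gen} is a supplement, not needed for \eqref{main}. There we remove the restrictions on the size of $z$ and $w$ and recover the formula of \cite{GT11}.

\section{The meromorphic resultant}\label{sec:def}

\subsection{Main definitions}
For a divisor $D=\sum n_p\,p$ and a function $F$ which is finite and nonzero on its support, we write $F(D)=\prod F(p)^{n_p}$. Let $u$, $v$ be meromorphic functions on a compact Riemann surface whose divisors $(u)$, $(v)$ have disjoint supports. Following \cite{GT09}, their \emph{resultant} is
\begin{equation}\label{res}
\Res(u,v)=v((u))=\prod_p v(p)^{\ord_p u}.
\end{equation}
Since $u$ has as many zeros as poles,
\begin{equation}\label{hom}
\Res(u,cv)=\Res(u,v)\qquad(c\in\C\setminus\{0\}).
\end{equation}
The \emph{elimination function} of a pair $f$, $g$ is
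\begin{equation*}
\mathcal E_{f,g}(z,w)=\Res(f-z,g-w).
\end{equation*}

\subsection{The Schottky double}
Let $\overline W=W\cup\Gamma$ be a compact bordered Riemann surface, of any genus and with any number of boundary curves. Let
\begin{equation*}
\widehat W=W\cup\Gamma\cup\widetilde W
\end{equation*}
be its double. The anticonformal involution $\phi$ of $\widehat W$ interchanges the front side $W$ with the back side $\widetilde W$ and fixes each point of $\Gamma$. We put $h^*=\overline{h\circ\phi}$. If $h$ is holomorphic on $\overline W$, meaning in a neighbourhood of it, then $h^*$ is holomorphic on $\widetilde W\cup\Gamma$. We shall use that
\begin{equation}\label{double}
h^*=\bar h\quad\text{on }\Gamma,\qquad \partial\widetilde W=-\partial W .
\end{equation}

A quadrature domain $\Omega$ has a \emph{canonical representation} \cite{AS}, \cite{G83}. This consists of a surface $W$ as above and a meromorphic function $f$ on $\widehat W$, with no poles on $\overline W$, which maps $W$ conformally onto $\Omega$ up to finitely many points. When $W$ is identified with $\Omega$, the pair $f$, $f^*$ becomes $\zeta$, $S(\zeta)$. This representation is what gives the right member of \eqref{main} its meaning, and we use nothing else about quadrature domains. The map $f$ need not be injective or regular on $\Gamma$, so $\partial\Omega$ may have double points and cusps.

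\section{The exponential transform of quadrature domains}\label{sec:proof}

\subsection{An integral formula}

\begin{lemma}\label{lem}
Let $u$ be meromorphic on $\widehat W$, with neither zeros nor poles on $\overline W$. Then for every $h$ holomorphic on $\overline W$,
\begin{equation*}
\frac1{2\pi\I}\int_W\frac{du}{u}\wedge d\bar h=\sum_{p\in\widetilde W}\ord_p(u)\,h^*(p).
\end{equation*}
\end{lemma}

\begin{proof}
The form $du/u$ is holomorphic on $\overline W$. On $\widetilde W$ it has simple poles with residues $\ord_p u$. By Stokes' theorem, \eqref{double} and the residue theorem, in this order,
\begin{equation*}
\int_W\frac{du}{u}\wedge d\bar h
=-\int_{\partial W}\bar h\,\frac{du}{u}
=\int_{\partial\widetilde W}h^*\,\frac{du}{u}
=2\pi\I\sum_{p\in\widetilde W}\ord_p(u)\,h^*(p).\qedhere
\end{equation*}
\end{proof}

\subsection{The elimination function on the double}
The following is Theorem~6 of \cite{GT09}, with an explicit range for the parameters.

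\begin{theorem}\label{th1}
Let $f$ and $g$ be meromorphic on $\widehat W$. Suppose that $f$ is free of poles on $W\cup\Gamma$, and $g$ on $\widetilde W\cup\Gamma$. If $z\in\C\setminus f(\overline W)$ and $|w|>\max_{\overline W}|g^*|$, then
\begin{equation}\label{gen}
\exp\Bigl[\frac1{2\pi\I}\int_W\frac{df}{f-z}\wedge\frac{d\overline{g^*}}{\overline{g^*}-\bar w}\Bigr]=\mathcal E_{f,g}(z,\bar w).
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem} to $u=f-z$ and $h=\Log(1-g^*/w)$. The latter is holomorphic on $\overline W$ because $|g^*/w|<1$ there, and
\begin{equation*}
d\bar h=\frac{d\overline{g^*}}{\overline{g^*}-\bar w},\qquad e^{h^*}=1-\frac g{\bar w}.
\end{equation*}
All zeros and poles of $f-z$ lie in $\widetilde W$. By \eqref{res} and \eqref{hom}, the left member of \eqref{gen} therefore equals
\begin{equation*}
\prod_{p}\Bigl(1-\frac{g(p)}{\bar w}\Bigr)^{\ord_p(f-z)}=\Res(f-z,g-\bar w).\qedhere
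\end{equation*}
\end{proof}

\subsection{Quadrature domains}

\begin{theorem}\label{th2}
Let $\Omega$ be a quadrature domain with canonical representation $f$, and let $r=\sup_{\zeta\in\Omega}|\zeta|$. Then
\begin{equation*}
E_\Omega(z,w)=\mathcal E_{f,f^*}(z,\bar w)\qquad(z\notin\overline\Omega,\ |w|>r).
\end{equation*}
\end{theorem}

\begin{proof}
Take $g=f^*$ in Theorem~\ref{th1}, so that $g^*=f$, and substitute $\zeta=f(p)$ in the integral.
\end{proof}

This completes the proof of \eqref{main}. Putinar's rational form follows without any general theory of the elimination function.

\begin{corollary}
Let $d_1,\dots,d_N$ be the poles of $f^*$, repeated according to multiplicity, and let $P(z)=\prod_j(z-f(d_j))$. Then for $|z|,|w|>r$ the function
\begin{equation*}
Q(z,w)=P(z)\overline{P(w)}\,E_\Omega(z,w)
\end{equation*}
is a polynomial in $z$ and $\bar w$, of degree at most $N$ in each.
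\end{corollary}

\begin{proof}
Directly from the definitions, $E_\Omega(z,w)=\overline{E_\Omega(w,z)}$ and $\overline{\Res(u,v)}=\Res(u^*,v^*)$. Hence Theorem~\ref{th2} gives
\begin{equation*}
E_\Omega(z,w)=\Res(f^*-\bar w,f-z)=\frac{\prod_{j=1}^N(z-f(c_j))}{P(z)},
\end{equation*}
where $c_1,\dots,c_N\in W$ are the solutions of $f^*=\bar w$. So $Q$ is a polynomial of degree at most $N$ in $z$ for fixed $w$. By Hermitian symmetry the same holds in $\bar w$ for fixed $z$. Lagrange interpolation in $z$ at $N+1$ fixed points finishes the proof.
\end{proof}

\section{Divisors on both sides of the double}\label{sec:gen}

When no single-valued logarithm is available, the computation still works after cutting along the preimage of one ray. Integrating a logarithm around a cut surface is the classical way to prove Weil's reciprocity law (cf.\ \cite[p.~242]{GH}). The quotient $q_u$ below, which equals one on the boundary, appears in a special case in \cite{GT11}. Integrating against its logarithmic differential makes the contribution of $\Gamma$ vanish.

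For $u$, $v$ meromorphic on $\widehat W$ and not identically zero, set
\begin{equation*}
I(u,v)=\frac1{2\pi\I}\int_W\frac{du}{u}\wedge\frac{d\bar v}{\bar v},\qquad q_u=\frac{u^*}{\bar u}.
\end{equation*}
Note that $I(u,v)=\overline{I(v,u)}$. We denote by $D_W$ the part of a divisor $D$ which lies in $W$.

\begin{theorem}\label{th3}
Assume that $(u)$ and $(v)$ avoid $\Gamma$, that $(u)$ is disjoint from $(v^*)$, and that $(u)_W$ is disjoint from $(v)_W$. Then
\begin{equation}\label{full}
\exp I(u,v)=\frac{\Res(u,v^*)}{q_v((u)_W)\;\overline{q_u((v)_W)}}.
\end{equation}
\end{theorem}

\begin{proof}
The integrand of $I(u,v)$ has only finitely many singularities, each of size $O(1/|t|)$ in a local coordinate $t$, so the integral converges. If $v$ is constant, both members of \eqref{full} equal one. Assume it is not.

Let $\Sigma$ be the set of zeros and poles of $u$ and $u^*$ in $W$. By hypothesis, $v$ is finite and nonzero on $\Sigma$. The form
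\begin{equation*}
\eta=\frac{dq_u}{q_u}=\frac{du^*}{u^*}-\frac{d\bar u}{\bar u}
\end{equation*}
is smooth and closed on $\overline W\setminus\Sigma$. It vanishes along $\Gamma$, where $q_u=1$. Its period around $p\in\Sigma$ is $2\pi\I\,n_p$, where $n_p=\ord_pu^*+\ord_pu$.

Choose a ray $\ell=\{se^{\I\theta}:s>0\}$ which misses $v(\Sigma)$ and the critical values of $v$, and is transversal to the curve $v|_\Gamma$. By Sard's theorem almost every $\theta$ will do. Then $v^{-1}(\ell)\cap\overline W$ consists of finitely many arcs. We orient them by increasing $|v|$ and call their sum $\gamma$. Each arc starts at a zero of $v$ or on $\Gamma$, and ends at a pole of $v$ or on $\Gamma$. Thus $\partial\gamma=-(v)_W$ modulo points of $\Gamma$, and
\begin{equation}\label{arcs}
\exp\int_\gamma\eta=q_u(\partial\gamma)=\frac1{q_u((v)_W)}.
\end{equation}

Off $\gamma$, let $L$ be the branch of $\log v$ with $\theta<\operatorname{Im}L<\theta+2\pi$. Since $dv\wedge du^*=0$, we have $d(L\eta)=-\frac{dv}{v}\wedge\frac{d\bar u}{\bar u}$. Apply Stokes' theorem to $L\eta$ on $W$ cut along $\gamma$, with discs of radius $\varepsilon$ removed around $\Sigma$ and around the points of $(v)_W$. The boundary contributions, as $\varepsilon\to0$, are as follows.
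\begin{itemize}
\item The curve $\Gamma$ gives zero.
\item The two edges of $\gamma$ give $-2\pi\I\int_\gamma\eta$, since $L$ is larger by $2\pi\I$ on the right edge.
\item The circle around $p\in\Sigma$ gives $-2\pi\I\,n_pL(p)$.
\item The remaining circles give $O(\varepsilon|\log\varepsilon|)$.
\end{itemize}
Therefore $I(v,u)=\int_\gamma\eta+\sum_{p\in\Sigma}n_pL(p)$. Exponentiating, using \eqref{arcs} and conjugating, we obtain
\begin{equation*}
\exp I(u,v)=\frac{\bar v((u^*)_W)\;\bar v((u)_W)}{\overline{q_u((v)_W)}}.
\end{equation*}
Finally, reflection in $\Gamma$ shows that $\bar v((u^*)_W)$ is the value of $v^*$ on the part of $(u)$ lying in $\widetilde W$. This value is $\Res(u,v^*)/v^*((u)_W)$, and \eqref{full} follows.
\end{proof}

\begin{corollary}
Formula \eqref{gen} holds for all $z\in\C\setminus f(\overline W)$ and $w\in\C\setminus g^*(\overline W)$. In particular, for a quadrature domain, \eqref{main} holds for all $z,w\in\C\setminus\overline\Omega$.
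\end{corollary}

\begin{proof}
Take $u=f-z$ and $v=g^*-w$. Then $(u)$ and $(v)$ lie in $\widetilde W$, while $(v^*)$ lies in $W$. So Theorem~\ref{th3} applies, and the denominator in \eqref{full} equals one.
\end{proof}

\begin{remark}
Let $f$ be any nonconstant meromorphic function on $\widehat W$, and take
\begin{equation*}
u=\frac{f-z}{f-a},\qquad v=\frac{f-w}{f-b}
\end{equation*}
with generic $z,w,a,b$. Then \eqref{full} is the main formula of \cite{GT11} for the four-variable exponential transform of a multi-sheeted domain. The eight correction factors there are the values of $1/q_v$ on the preimages in $W$ of $z$, of $q_v$ on those of $a$, of $1/\overline{q_u}$ on those of $w$, and of $\overline{q_u}$ on those of $b$, each split into two parts. For a quadrature domain and $z,w,a,b\notin\overline\Omega$ these factors are absent, and we get the four-variable version of \eqref{main} stated in \cite{GT09}.
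\end{remark}

\end{document}
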